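# Entropy Power Inequalities for Overlapping Sums of Discrete Random Variables

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### 1.1 The entropy power problem

Let $X_1,\dots,X_n$ be independent random variables. For $A\subset\{1,\dots,n\}$ put $S_A=\sum_{i\in A}X_i$, and let $S$ be the sum of all $n$ variables. Take subsets $A_1,\dots,A_M$, with repetitions allowed, such that no index lies in more than $d$ of them. For real variables with densities, Madiman and Barron [12] proved that the differential entropy $h$ satisfies

$$d\,e^{2h(S)}\ge\sum_{j=1}^M e^{2h(S_{A_j})}.\tag{1.1}$$

Two singletons give the Shannon–Stam entropy power inequality [16]. The subsets of size $n-1$ give the theorem of Artstein, Ball, Barthe and Naor [1], which contains the monotonicity of entropy in the central limit theorem.

We ask what remains of (1.1) for discrete variables. Write $H$ for Shannon entropy, with natural logarithms, and put

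$$N(X)=e^{2H(X)}.$$

Constant variables show that (1.1) cannot hold for $N$ as it stands. For finite nonempty sets of integers, Gyarmati, Matolcsi and Ruzsa [6] proved

$$(n-1)\,|B_1+\dots+B_n|\ge\sum_{i=1}^n\Big|\sum_{j\ne i}B_j\Big|-1 .$$

This suggests that an additive constant may be the only correction needed, whatever the laws of the summands.

### 1.2 Entropy inequalities for discrete sums

The earlier results fall into four groups.

1. **Special families.** Harremoës and Vignat [8] treated binomial laws. Madiman, Wang and Woo [14] proved $N(X+Y)\ge N(X)+N(Y)-1$ for uniform laws on finite sets of integers. Johnson and Yu [9] found an analogue of [1] for thinned ultra log-concave variables.

2. **Two summands with the same law.** In torsion-free abelian groups, Tao [17] proved $H(X+X')\ge H(X)+\frac12\log2-o(1)$ as $H(X)\to\infty$.

3. **Two summands with different laws.** After bounds of Haghighatshoar, Abbe and Telatar [7], Wang [18] proved
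$$H(X+Y)\ge\tfrac12H(X)+\tfrac12H(Y)+\tfrac12\log2-o(1)\tag{1.2}$$
at large entropy. This had been conjectured by Gavalakis, Goh and Kontoyiannis [5].

4. **Many summands with the same law.** Tao [17] conjectured that
$$H(X_1+\dots+X_n)\ge H(X_1+\dots+X_{n-1})+\tfrac12\log\tfrac n{n-1}-o(1)\tag{1.3}$$
as $H(X_1)\to\infty$. Gavalakis [4] proved this for log-concave laws, with error $O(H(X_1)e^{-H(X_1)})$; see also [3]. Liu [11] proved the conjecture in general.

To our knowledge, the discrete form of (1.1) for overlapping sums of arbitrary summands has been open even for the three pair sums of three variables.

### 1.3 Aims of the paper

We settle the problem for every family of subsets.

**Theorem 1.1.** *For every $M$ there is a constant $C_M$ with the following property. Let $X_1,\dots,X_n$ be independent discrete random variables of finite entropy in a torsion-free abelian group. If no index lies in more than $d\ge1$ of the sets $A_1,\dots,A_M$, then*

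$$d\,N(S)\ge\sum_{j=1}^M N(S_{A_j})-C_M .$$

There is no assumption on the shapes or the relative sizes of the summands. If each index lies in exactly $d$ sets, binomial summands with growing variance show that the factor $d$ cannot be lowered. Constant summands show that $C_M\ge M-d$. We do not determine the best $C_M$ or its growth with $M$.

In particular, the discrete form of the theorem of [1] holds:

$$(n-1)N(S)\ge\sum_{i=1}^nN(S-X_i)-C_n .$$

Both (1.2) and (1.3) are special cases, with error $O_n(e^{-2H(S)})$. We also obtain the discrete form of the fractional inequality of Madiman and Ghassemi [13].

**Corollary 1.1.** *Let the nonempty sets $A$ carry weights $w_A\ge0$ with $\sum_{A\ni i}w_A\le1$ for every $i$. Then $N(S)\ge\sum_Aw_AN(S_A)-C'_n$, where $C'_n$ depends only on $n$.*

The method comes from Chapter 6 of Pósfai's thesis [15]. There the error of a discrete approximation is governed by the distance between a sum and its shift. That distance is reduced to its optimal order by embedding long uniform variables in the summands. A shift distance also governs the error in (1.1), and we show that a sum violating (1.1) must be smooth along a long arithmetic progression. The embedding handles the case in which one part of the sum dominates the rest.

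Chapter 2 collects the tools. Chapter 3 bounds the error in (1.1) in terms of smoothness. Chapters 4 and 5 establish the smoothness in the balanced and unbalanced cases.

## 2 Methods to measure the smoothness of distributions

Until Section 5.2, discrete variables are integer valued and have finite support. Variables that are added are independent unless we say otherwise. A prime on a variable denotes an independent copy, and $p_W$ is the mass function of $W$.

### 2.1 Entropy increments and shift distances

Put

$$\Delta(W;V)=H(W+V)-H(W)=I(V;W+V)\ge0,$$

where $I$ is mutual information. Data processing gives the inequality of Kaimanovich and Vershik [10] and its consequence

$$\Delta(W+\widetilde W;V)\le\Delta(W;V),\qquad \Delta(W;V+\widetilde V)\le\Delta(W;V)+\Delta(W;\widetilde V).\tag{2.1}$$

For $b\in\mathbb Z$ define the Hellinger shift distance

$$\delta_b(W)=\big\|\sqrt{p_W}-\sqrt{p_{W+b}}\big\|_2 .$$

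It is even and subadditive in $b$, and

$$\tfrac12\delta_b(W)^2\le d_{\rm TV}(W,W+b)\le\delta_b(W).$$

The squared Hellinger distance is jointly convex in the two laws. In particular, $\delta_b(W+V)\le\delta_b(W)$.

**Lemma 2.1.**

*(i) $\mathbf E\,\delta_{V-V'}(W)^2\le2\Delta(W;V)$.*

*(ii) If $d_{\rm TV}(V,V+b)\le\frac12$, then $\delta_b(W)^2\le8\Delta(W;V)$.*

*(iii) If $B$ is uniform on $\{0,b\}$, then $\Delta(W;B)\le\delta_b(W)^2\le4\Delta(W;B)$.*

**Proof.** Put $g_x=\sqrt{p_{W+x}}$ and $\bar g=\sqrt{p_{W+V}}$. Relative entropy dominates squared Hellinger distance, so $\mathbf E\|g_V-\bar g\|_2^2\le\Delta(W;V)$. Since $\mathbf E\|g_V-g_{V'}\|_2^2\le2\mathbf E\|g_V-\bar g\|_2^2$, this gives (i).

For (ii), sum the inequality $\delta_b(W)^2\le2\|g_x-\bar g\|_2^2+2\|g_{x+b}-\bar g\|_2^2$ against the weights $\min\{p_V(x),p_V(x+b)\}$. Their total is at least $\frac12$.

The second inequality of (iii) follows from (i). For the first, bound relative entropy by $\chi^2$-divergence. With $p=p_W$ and $q=p_{W+b}$ this gives

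$$\Delta(W;B)\le\sum\frac{(p-q)^2}{2(p+q)}\le\delta_b(W)^2.\qquad\blacksquare$$

### 2.2 Variables of bounded doubling

In this section $\Delta(W;W')\le K$ and $\sigma=e^{H(W)}$.

**Lemma 2.2.** *For every $x>0$ and every $B\subset\mathbb Z$,*

$$\mathbf P(W\in B)\le\frac{2K+2}x+\frac{|B|e^x}\sigma .$$

*Moreover, $W$ lies in some set of at most $e^x\sigma$ points with probability at least $1-(2K+2)/x$.*

**Proof.** Put $\Lambda=-\log p_W(W)$ and $\Lambda'=-\log p_W(W')$. Direct summation gives $\mathbf E[p_{W+W'}(W+W')(e^\Lambda+e^{\Lambda'})]\le2$. By Jensen's inequality,

$$H(W+W')+\log2\ge\mathbf E\max\{\Lambda,\Lambda'\}=H(W)+\tfrac12\mathbf E|\Lambda-\Lambda'| .$$

Hence $\mathbf E|\Lambda-H(W)|\le2K+2$. Markov's inequality gives both claims. $\blacksquare$

We use the inverse sumset theorem of [17] in the following form.

**Theorem 2.1 (Tao).** *There are a progression $Q=\{x_0+\sum_{i=1}^mn_ir_i:0\le n_i<N_i\}$ of rank $m\le C(K)$ and a variable $\Xi$, possibly dependent on $W$, such that $H(\Xi)\le C(K)$ and $W+\Xi$ is uniform on $Q$.*

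Put $Q_u=\{\sum n_ir_i:|n_i|\le uN_i\}$. These sets are symmetric, $Q_0=\{0\}$, and $Q_u+Q_v\subset Q_{u+v}$. The set $Q$ is covered by $(1+1/u)^m$ translates of $Q_u$, and $Q+Q_1$ is covered by $3^m$ translates of $Q$. Since $|H(W)-\log|Q||\le C(K)$, we obtain

$$|Q_u|\ge c(K,u)\,\sigma,\qquad H(W+\xi)\le H(W)+C(K)\tag{2.2}$$

for $u>0$ and for every $\xi$ with values in $Q_1$.

### 2.3 Couplings

The next lemma adapts the extension of Mineka's coupling in [15, Section 6.1]. As there, a uniform variable is embedded in the summands, and it turns a short shift into a long shift that occurs rarely. The bound is proportional to $\Delta(W;V)$, which will be very small in Chapter 5.

**Lemma 2.3.** *Let $a\ge1$, let $\ell\ge2$ be even, and suppose that $d_{\rm TV}(V,V+ka)\le\frac1{40}$ for $1\le k\le\ell$. If $\zeta$ is the sum of $2L$ copies of $V$, then*

$$\delta_{ka}(W+\zeta)^2\le8\Big(\big(\tfrac{37}{40}\big)^L+\frac k\ell\Big)\Delta(W;V),\qquad1\le k\le\ell .$$

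**Proof.** Partition $\mathbb Z$ into blocks $B=\{x+a,\dots,x+\ell a\}$, and put $F_y=\{p_V>y\}$. The law of $V$ is a mixture of the uniform laws on the sets $F_y\cap B$, with weights $|F_y\cap B|\,dy$. Counting pairs inside blocks gives

$$\int_0^\infty\sum_B|F_y\cap B|\,|B\setminus F_y|\,dy\le\sum_{k=1}^{\ell-1}\|p_V-p_{V+ka}\|_1\le\frac\ell{20}.$$

So sets that miss at most $\ell/10$ points of their block have total weight at least $\frac12$.

Take two subsets of $\{1,\dots,\ell\}$, each missing at most $\ell/10$ points. Every integer in $\{\ell/2+1,\dots,3\ell/2\}$ has at least $\ell/2-\ell/5=3\ell/10$ representations as a sum of one element from each.

Let $U$ be uniform on $\{1,\dots,\ell\}$. It follows that the law of $V+V'$ has a component of weight $\frac14\cdot\frac3{10}=\frac3{40}$ which is the law of $aU$ plus an independent variable. The law of $\zeta$ has such a component of weight $1-(37/40)^L$. By convexity,

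$$\delta_{ka}(W+\zeta)^2\le\big(\tfrac{37}{40}\big)^L\delta_{ka}(W)^2+\delta_{ka}(W+aU)^2 .$$

Let $U^*\in\{1,\dots,\ell\}$ be congruent to $U+k$ modulo $\ell$. Then $U^*$ is uniform. It equals $U+k$ except on an event of probability $k/\ell$, on which the two differ by $\ell$. Convexity now gives

$$\delta_{ka}(W+aU)^2\le\frac k\ell\,\delta_{\ell a}(W)^2 .$$

Apply Lemma 2.1(ii) to the shifts $ka$ and $\ell a$. $\blacksquare$

## 3 Comparison with the continuous inequality

### 3.1 Preliminaries and results

A *system* consists of variables $X_i$ and sets $A_1,\dots,A_M$ as in Theorem 1.1, with $1\le d<M$. Put

$$r=M-d,\qquad W_j=S_{A_j},\qquad V_j=S-W_j,\qquad\Delta_j=\Delta(W_j;V_j)=H(S)-H(W_j).$$

Every index is missing from at least $r$ of the sets. Positive constants $C,c$ may change from line to line. They depend only on $M$ unless another dependence is indicated.

*Weights* are numbers $\lambda_j\in(0,1]$ with $\sum_j\lambda_j=d$. The *deficit* of a weighted system is

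$$D=-\sum_{j=1}^M\lambda_j\,(2\Delta_j+\log\lambda_j).$$

For differential entropy the corresponding quantity is never positive [12]. The first result bounds it by a shift distance.

**Proposition 3.1.** *For every integer $b\ne0$ we have $D\le C\,\delta_b(S)^2$.*

Two suitably independent shifts give an additional term. Let $\langle x\rangle\in(-\frac12,\frac12]$ be the representative of $x$ modulo $1$.

**Proposition 3.2.** *Let $0<\varepsilon<1$ and $\theta\in\mathbb R$. Suppose that $\delta_{b_l}(S)\le\varepsilon$ for $l=1,2$, and that the vectors $(b_l,\langle b_l\theta\rangle)$ are linearly independent. Let $G$ be an independent centered normal variable with variance $(\langle b_1\theta\rangle^2+\langle b_2\theta\rangle^2)/\varepsilon$. Then*

$$D+2\sum_j\lambda_j\,I(V_j;\ \theta S+G \bmod 1)\le6r\varepsilon^{1/3}.$$

Call the weights *dominated* if $\lambda_jN(S)\le N(W_j)$ for all $j$. In that case $D\ge0$. We number dominated weights so that $\lambda_1\le\dots\le\lambda_M$, and put

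$$\beta=\sum_{j\le r}\lambda_j=\sum_{j>r}(1-\lambda_j).$$

We have $\lambda_1+\dots+\lambda_{r+1}\ge1$ and $2\Delta_j\le\log(1/\lambda_j)\le(1-\lambda_j)/\lambda_j$. Therefore

$$\lambda_r\ge\frac\beta r,\qquad\lambda_{r+1}\ge\frac1M,\qquad1-\lambda_{r+1}\ge\frac\beta M,\qquad\sum_{j>r}\Delta_j\le M\beta .\tag{3.1}$$

**Proposition 3.3.** *There is $\varepsilon_1=\varepsilon_1(M)\in(0,1)$ with the following property. If the weights are dominated, $a,\ell\ge1$ are integers, and*

$$\delta_{ka}(S)^2\le\varepsilon_1\beta,\qquad1\le k\le\ell,\tag{3.2}$$

*then $D\le C\beta/\ell^2$.*

### 3.2 Proofs

We map $\mathbb Z$ into a group $\mathbb R\times\mathbb K$ by a homomorphism $\iota$ and add an independent noise $\xi$. There are two settings.

**(a)** $\mathbb K=\mathbb Z/a\mathbb Z$ with counting measure, $\iota(x)=(x/a,\ x\bmod a)$, and $\xi=(U,0)$ with $U$ uniform on $[0,1)$. We put $u_1=(1,0)$. Uniform noise is used for the same purpose in [4].

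**(b)** $\mathbb K=\mathbb R/\mathbb Z$, $\iota(x)=(x,\theta x)$, and $\xi=G_1u_1+G_2u_2$. Here $u_1,u_2\in\mathbb R^2$ are linearly independent and $G_1,G_2$ are independent standard normal variables.

With a further standard normal variable $Z$, put

$$Y(t)=\iota(S)+\xi+(\sqrt t\,Z,0).$$

Let $f_t$ be its density, $h(t)$ its entropy and $Y^{\mathbb K}$ its second coordinate. Write $\partial$ for differentiation in the first coordinate. Set

$$\rho=\partial\log f_t,\qquad J(t)=\mathbf E\rho^2,\qquad J^u(t)=\mathbf E(\partial_u\log f_t)^2,$$

where functions inside expectations are evaluated at $Y(t)$. Define $h_j$ and $J_j$ in the same way, with $W_j$ in place of $S$. Data processing gives

$$0\le h(t)-h_j(t)=I(V_j;Y(t))\le\Delta_j .\tag{3.3}$$

Let $t>0$, or $t\ge0$ in setting (b). On each connected component that carries mass, $\log f_t$ is a quadratic in the first coordinate plus a function whose derivatives of all positive orders are bounded, locally uniformly in $t$. We may therefore differentiate under the integral and integrate by parts. The heat equation gives the usual identities

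$$h'(t)=\tfrac12J(t),\qquad\frac d{dt}J^u(t)=-\mathbf E(\partial_u\rho)^2 .\tag{3.4}$$

Finally, put

$$w(t)=\mathbf E\big(\mathbf E[\rho\mid\xi]\big)^2,\qquad v(t)=\mathbf E\big(\mathbf E[\rho\mid\xi,Z]\big)^2,$$

$$\Phi(t)=\sum_j\lambda_j\big(2h(t)-2h_j(\lambda_jt)+\log\lambda_j\big).$$

The next lemma is the variance drop argument of [12]. The terms $w$ and $v$ account for noise shared by all the sums.

**Lemma 3.1.** *For $t>0$,*

$$\sum_j\lambda_j^2J_j(\lambda_jt)\ge dJ(t)-rw(t),\qquad\sum_j\lambda_j^2J_j(t)\ge dJ(t)-rv(t).\tag{3.5}$$

*For $s>0$, and also for $s=0$ in setting (b),*

$$\Phi(s)\ge2\sum_j\lambda_jI(V_j;Y^{\mathbb K})-r\sum_lJ^{u_l}(s).\tag{3.6}$$

**Proof.** Let $\nu_j\in(0,1]$, and write $Z=\sqrt{\nu_j}Z_j+\sqrt{1-\nu_j}Z_j'$ with independent standard normal variables. Let $P_j$ be conditional expectation given $\xi$, $Z_j$ and $(X_i)_{i\in A_j}$. Let $\rho_j$ be the score, in the first coordinate, of $\iota(W_j)+\xi+(\sqrt{\nu_jt}\,Z_j,0)$, evaluated at that variable.

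Since $Y(t)$ is that variable plus an independent one, $\mathbf E[\rho_j\mid Y(t)]=\rho$. Thus $J(t)=\mathbf E[\rho_jP_j\rho]$. Expanding $\mathbf E(\lambda_j\rho_j-P_j\rho)^2\ge0$ gives

$$\lambda_j^2J_j(\nu_jt)\ge2\lambda_jJ(t)-\mathbf E(P_j\rho)^2 .\tag{3.7}$$

Given $\xi$, expand $\rho(Y(t))=\sum_{B,k}\rho_{B,k}$ orthogonally. Here $\rho_{B,k}$ is the Hoeffding component in $(X_i)_{i\in B}$ that has Hermite degree $k$ in $Z$. Then

$$\sum_j\mathbf E(P_j\rho)^2=\sum_{B,k}\Big(\sum_{j:\,A_j\supset B}\nu_j^k\Big)\mathbf E\rho_{B,k}^2 .$$

The inner sum is always at most $M$. It is at most $d$ if $B\ne\emptyset$. If $\nu_j=\lambda_j$ for all $j$, it is also at most $d$ whenever $k\ge1$. Summing (3.7), first with $\nu_j=\lambda_j$ and then with $\nu_j=1$, proves (3.5).

We have $\mathbf E\rho=0$. The Poincaré inequality for the uniform or normal law, together with (3.4) and (3.5), gives

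$$\Phi'(t)\le rw(t)\le r\sum_l\mathbf E(\partial_{u_l}\rho)^2=-r\frac d{dt}\sum_lJ^{u_l}(t).$$

The conditional entropy of the first coordinate of $Y(t)$ given $Y^{\mathbb K}$ lies between $\frac12\log(2\pi et)$ and $\frac12\log(2\pi e(t+t_0))$, where $t_0$ is the variance of that coordinate at time $0$. The same holds with $W_j$ in place of $S$. Hence $\Phi(t)\to2\sum_j\lambda_jI(V_j;Y^{\mathbb K})$ as $t\to\infty$. Integration from $s$ to infinity proves (3.6). $\blacksquare$

**Proof of Proposition 3.2.** Use setting (b) with $u_l=\varepsilon^{-1/2}(b_l,\langle b_l\theta\rangle)$, and write $f=f_0$. At the point $Y(0)$,

$$\frac{\partial_{u_l}f}f=-\mathbf E[G_l\mid Y(0)],\qquad\frac{\partial_{u_l}^2f}f=\mathbf E[G_l^2-1\mid Y(0)].$$

Translation by $\sqrt\varepsilon\,u_l=\iota(b_l)$ changes $f$ by at most $2\varepsilon$ in $L^1$. Taylor's formula therefore gives

$$\|\partial_{u_l}f\|_1\le2\sqrt\varepsilon+\tfrac12\sqrt\varepsilon\,\|\partial_{u_l}^2f\|_1\le3\sqrt\varepsilon .$$

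The fourth moment of $\mathbf E[G_l\mid Y(0)]$ is at most $3$. By Hölder's inequality,

$$J^{u_l}(0)\le(3\sqrt\varepsilon)^{2/3}\,3^{1/3}=3\varepsilon^{1/3}.$$

By (3.3), $\Phi(0)\le-D$. The result follows from (3.6). $\blacksquare$

For the rest of the chapter we use setting (a). The density $f_0$ equals $p_S(x)$ on the unit segment starting at $\iota(x)$, and these segments are disjoint. Thus $h(0)=H(S)$, and $h$ is continuous at $0$ by dominated convergence. Put

$$R(s)=\int_0^sJ(t)\,dt=2h(s)-2H(S),$$

and define $R_j$ likewise. These functions are concave and vanish at $0$, so $sJ(s)\le R(s)$.

For real $x$, let $\delta(x)$ be the Hellinger distance between $f_0$ and its translate by $(x,0)$. For integers $k$ we have $\delta(k)=\delta_{ka}(S)$, and $\delta(x)^2$ is linear between consecutive integers. Put $\eta(s)=\sup_{|x|\le\sqrt s}\delta(x)^2$. Subadditivity gives

$$\delta(x)\le(1+|x|/\sqrt s)\sqrt{\eta(s)}.\tag{3.8}$$

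**Lemma 3.2.** *For $t>0$ and $s\ge1$,*

$$tJ(t)\le C\eta(t),\qquad\eta(t)\le CR(t),\qquad\int_0^sv(t)\,dt\le C\eta(s)R(s).$$

**Proof.** *First inequality.* For a point $y$ put $g_\pm=f_0(y\pm(\sqrt tZ,0))^{1/2}$. Then $\sqrt t\,\partial f_t(y)=\frac12\mathbf E[Z(g_+^2-g_-^2)]$. The Cauchy–Schwarz inequality gives

$$t\,(\partial f_t(y))^2\le f_t(y)\,\mathbf E[Z^2(g_+-g_-)^2].$$

Hence $tJ(t)\le\mathbf E[Z^2\delta(2\sqrt tZ)^2]$, which is at most $C\eta(t)$ by (3.8).

*Second inequality.* We have $R(t)=2I(Z;Y(t))$, so the proof of Lemma 2.1(i) gives $\mathbf E\,\delta(\sqrt{2t}Z)^2\le R(t)$. For $|x|\le\sqrt t$, average the inequality $\delta(x)^2\le2\delta(y)^2+2\delta(x-y)^2$ over $|y|\le\sqrt t$. The density of $\sqrt{2t}Z$ is at least $c/\sqrt t$ on $[-2\sqrt t,2\sqrt t]$, so the average is at most $CR(t)$.

*Third inequality.* Let $t\le s$ and $\chi=U+\sqrt tZ$. The residue $\chi\bmod1$ is uniform and independent of $Z$. Its uniformity means that $\sum_{x\in\mathbb Z}f_t(\iota(x)+(y,0))=1$ for all real $y$. Differentiating in $y$ gives

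$$\mathbf E[\rho\mid\chi\bmod1]=0 .$$

Take an independent copy $Z'$, and choose $U^*\in[0,1)$ so that $\chi^*=U^*+\sqrt tZ'$ is congruent to $\chi$ modulo $1$. Given their common residue, $\chi$ and $\chi^*$ are independent and identically distributed. Put

$$m_i(y)=\mathbf E\big[\rho(\iota(S)+(y,0))^i\big],\qquad i=1,2.$$

Since $\chi-\chi^*$ is an integer, the Cauchy–Schwarz inequality gives

$$(m_1(\chi)-m_1(\chi^*))^2\le2\,\delta(\chi-\chi^*)^2\,(m_2(\chi)+m_2(\chi^*)).$$

By (3.8), $\delta(\chi-\chi^*)\le(2+|Z|+|Z'|)\sqrt{\eta(s)}$. Using symmetry, we obtain

$$v(t)=\tfrac12\mathbf E(m_1(\chi)-m_1(\chi^*))^2\le C\eta(s)\,\mathbf E[(1+Z^2)\rho^2].$$

Gaussian integration by parts gives $\mathbf E[Z^2\psi(Z)^2]\le2\mathbf E\psi(Z)^2+4\mathbf E\psi'(Z)^2$ for Lipschitz $\psi$. Apply this given $S$ and $U$, and use (3.4). The result is

$$v(t)\le C\eta(s)\,(J(t)-tJ'(t)).$$

Finally, $\int_0^s(-tJ'(t))\,dt=R(s)-sJ(s)\le R(s)$. $\blacksquare$

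We now combine the two lemmas. In setting (a),

$$\Phi(s)=-D+dR(s)-\sum_j\lambda_jR_j(\lambda_js),$$

and $\Phi(s)\ge-rJ(s)$ by (3.6). Bound $dR(s)$ by integrating the second inequality of (3.5). For $s\ge1$ this yields

$$D+\sum_j\lambda_j\big[R_j(\lambda_js)-\lambda_jR_j(s)\big]\le C\eta(s)R(s)+rJ(s).\tag{3.9}$$

The function $\lambda\mapsto R_j(\lambda s)-\lambda R_j(s)$ is concave and vanishes at $0$ and $1$. Therefore

$$R_j(\lambda s)-\lambda R_j(s)\ge\lambda(1-\lambda)\big[2R_j(s/2)-R_j(s)\big]\ge0 .\tag{3.10}$$

**Proof of Proposition 3.1.** Take $a=|b|$. For $t\le1$ we have $\eta(t)=\sqrt t\,\delta_b(S)^2$, so Lemma 3.2 gives $R(1)+J(1)\le C\delta_b(S)^2$. Since $\eta(1)\le2$, the claim follows from (3.9) and (3.10) with $s=1$. $\blacksquare$

**Proof of Proposition 3.3.** The hypothesis says that $\eta(\ell^2)\le\varepsilon_1\beta$. Put $R_*=R_{r+1}$. By (3.3) and (3.1),

$$R\le R_*\le R+2M\beta .$$

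Keep only the term $j=r+1$ in (3.9). By (3.10) and (3.1),

$$D+M^{-3}\beta\,\big[2R_*(s/2)-R_*(s)\big]\le C\eta(s)R(s)+rJ(s).\tag{3.11}$$

First take $s=\ell^2$. The bracket is at least $R(s)-sJ(s/2)-2M\beta$, which is at least $R(s)-C\beta$ by Lemma 3.2. For small enough $\varepsilon_1$ we obtain

$$D+\tfrac12M^{-3}\beta R(\ell^2)\le C\,(\beta^2+\beta/\ell^2).\tag{3.12}$$

Next, use $J(s)\le R_*(s)/s$ in (3.11). For $1\le s\le\ell^2$ this gives

$$M^3D/\beta+2R_*(s/2)\le(1+\omega(s))R_*(s),\qquad\omega(s)=C\,\frac{\eta(s)+1/s}\beta .\tag{3.13}$$

Fix $\varepsilon_1$ so small and $K_0\ge M$ so large that $\omega(s)\le\frac12$ whenever $K_0/\beta\le s\le\ell^2$. If $\ell^2<K_0/\beta$, then (3.12) already proves the proposition.

Otherwise (3.12) gives $R_*(\ell^2)\le C\beta$. Put $s_i=2^{-i}\ell^2$, and let $m$ be the largest index with $s_m\ge K_0/\beta$. By (3.13), $R_*(s_{i+1})\le\frac34R_*(s_i)$ for $i\le m$. Lemma 3.2 then gives $\eta(s_i)\le C(3/4)^i\beta$, and hence $\sum_{i\le m}\omega(s_i)\le C$. A second use of (3.13) yields

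$$M^3D/\beta\le2^{-m}R_*(\ell^2)\prod_{i=0}^m(1+\omega(s_i))\le C\,2^{-m}\beta .$$

Since $2^{-m}<2K_0/(\beta\ell^2)$, the proof is complete. $\blacksquare$

## 4 The balanced case

### 4.1 Preliminaries and results

Call a weighted system *$K$-balanced* if there is a set $\mathcal J\subset\{1,\dots,M\}$ with two properties:

- every index is missing from some $A_j$ with $j\in\mathcal J$;
- $\lambda_j\ge1/K$ and $\Delta_j\le K$ for all $j\in\mathcal J$.

In this chapter constants may depend on $K$, and $\sigma=e^{H(S)}$.

**Proposition 4.1.** *For every $\alpha\in(0,1)$ there are $\varepsilon_0,c\in(0,1)$, depending on $M,K,\alpha$, with the following property. If a $K$-balanced system has $D\ge-\varepsilon_0$, then there is an integer $a\ge1$ such that*

$$\delta_{ka}(S)\le\alpha,\qquad1\le k\le c\sigma .$$

**Corollary 4.1.** *If the weights are dominated and $\beta\ge\beta_0>0$, then $D\le C(M,\beta_0)/N(S)$.*

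**Proof.** By (3.1), the system is $(M/\beta_0)$-balanced with $\mathcal J=\{r,\dots,M\}$. Apply Proposition 4.1 with $\alpha^2=\varepsilon_1\min\{1,\beta_0\}$, and then Proposition 3.3 with $\ell=\lfloor c\sigma\rfloor$. If $c\sigma<1$, use instead the bound $D\le-\sum_j\lambda_j\log\lambda_j\le M$. $\blacksquare$

### 4.2 Proofs

Take mutually independent copies $V_j'$, $j\in\mathcal J$. Their sum contains a copy of $S$ as an independent summand. By (2.1),

$$\Delta(S;S')\le\sum_{j\in\mathcal J}\Delta_j\le MK .$$

Thus Section 2.2 applies to $S$. For $0<\varepsilon<1$ put

$$P(\varepsilon)=\{b\in\mathbb Z:\delta_b(S)\le\varepsilon\}.$$

This set is finite and symmetric, and it contains $0$. The next lemma is an almost-periodicity statement of the kind studied by Croot and Sisask [2]. Here it is a consequence of near equality, and the individual summands may be very sparse.

**Lemma 4.1.** *For every $\varepsilon\in(0,1)$ there are $\gamma,c(\varepsilon)>0$ such that $D\ge-\gamma$ implies $|P(\varepsilon)|\ge c(\varepsilon)\sigma$.*

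**Proof.** We choose $\gamma$ at the end. Let $Q_u$ be the sets of Section 2.2 for $S$, and put

$$\Theta(u)=\max_\xi\Big\{H(S+\xi)+\sum_{j\in\mathcal J}H(W_j+\xi)\Big\},$$

where $\xi$ ranges over variables with values in $Q_u$. The function $\Theta$ is nondecreasing, and $\Theta(1)-\Theta(0)\le C$ by (2.2). So one of the numbers $u=M^{-i}$, $1\le i\le\lceil C/\gamma\rceil$, satisfies $\Theta(Mu)\le\Theta(u)+\gamma$.

Fix this $u$ and a maximizing $\xi$. Since all entropy increments are nonnegative,

$$\Delta(S+\xi;\zeta)\le\gamma,\qquad\Delta(W_j+\xi;\zeta)\le\gamma\quad(j\in\mathcal J)\tag{4.1}$$

for every $\zeta$ with values in $Q_{(M-1)u}$.

If $Q_u=\{0\}$, then $\sigma\le C(\gamma)$ by (2.2), and there is nothing to prove. Otherwise take $b\in Q_u\setminus\{0\}$. Lemma 2.1(iii) and (4.1) give $\delta_b(S+\xi)^2\le4\gamma$.

Enlarge the system by independent copies $\xi_1,\dots,\xi_M$ of $\xi$, adding $\xi_j$ to $W_j$ only. By Proposition 3.1, the new deficit is at most $C\gamma$. By (4.1), the new total sum has entropy at most $H(S+\xi)+\gamma$. Hence

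$$D+2\sum_j\lambda_j\big(\Delta_j-\Delta(W_j+\xi;V_j)\big)\le C\gamma .$$

The terms of the sum are nonnegative and $D\ge-\gamma$. Therefore

$$\Delta_j-\Delta(W_j+\xi;V_j)\le C\gamma,\qquad j\in\mathcal J.\tag{4.2}$$

Fix $j\in\mathcal J$, let $\zeta$ be uniform on $Q_u$, and put $O=V_j+\zeta$. The variables $O$ and $S$ are conditionally independent given $V_j$, so $I(V_j;S\mid O)=\Delta_j-I(O;S)$. Moreover, by (4.1),

$$I(O;S)\ge I(O;S+\xi)\ge H(S+\xi)-H(W_j+\xi-\zeta)\ge\Delta(W_j+\xi;V_j)-\gamma .$$

Together with (4.2), this gives $I(V_j;S\mid O)\le C\gamma$.

Given $O=y$, the variable $V_j$ is conditioned on the event $\{V_j\in y-Q_u\}$ and remains independent of $W_j$. If $q(y)$ is the probability of that event, then (2.2) gives

$$\mathbf E\log\frac1{q(O)}=H(V_j+\zeta)-\log|Q_u|\le C(\gamma).$$

By Markov's inequality we can choose $y$ so that the conditioned variable $V_j^*$ satisfies both

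$$\Delta(W_j;V_j^*)\le C\gamma\qquad\text{and}\qquad p_{V_j^*}\le C(\gamma)\,p_{V_j}.$$

Let $V^*$ be the sum of independent copies of the $V_j^*$, $j\in\mathcal J$. By (2.1), $\Delta(S;V^*)\le C\gamma$. Take $\gamma$ to be a small enough multiple of $\varepsilon^2$. Then Lemma 2.1(i) shows that $V^*$ lies in some translate of $P(\varepsilon)$ with probability at least $\frac12$.

It follows that $\sum_{j\in\mathcal J}V_j'$ lies in that translate with probability at least $c(\gamma)$. Hence $S$ lies in some translate of $P(\varepsilon)$ with probability at least $c(\gamma)$. Lemma 2.2, with $x$ large in terms of $\gamma$, completes the proof. $\blacksquare$

Write $\mathrm e(x)=e^{2\pi ix}$ and $\varphi_W(\theta)=\mathbf E\,\mathrm e(\theta W)$.

**Lemma 4.2.** *For every $\tau\in(0,\frac12)$ there are $\gamma,c(\tau)>0$ with the following property. If $D\ge-\gamma$, then there is an integer $a\ge1$ such that*

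$$|\varphi_S(\theta)|\,|1-\mathrm e(ka\theta)|\le2\tau\qquad\text{for all }\theta\in\mathbb R\text{ and }1\le k\le c(\tau)\sigma .$$

**Proof.** Let $\varepsilon$ be small in terms of $\tau$, and put $P=P(\varepsilon)$. For small $\gamma$, Lemma 4.1 gives $|P|\ge c(\varepsilon)\sigma$. We may assume $P\ne\{0\}$, since otherwise $\sigma$ is bounded and we can make the range of $k$ empty.

Suppose that $|\varphi_S(\theta)|\ge\tau$. For $b\in P$ we have $|\varphi_S(\theta)|\,|1-\mathrm e(b\theta)|\le2\varepsilon$, so

$$|\langle b\theta\rangle|\le\frac\varepsilon{2\tau}<\frac14 .\tag{4.3}$$

We claim that the vectors $(b,\langle b\theta\rangle)$, $b\in P$, lie on one line through the origin. Suppose that $b_1,b_2$ give independent vectors.

If $|\varphi_S(\theta)|^2>\frac78$, replace $\theta$ by $2\theta$. The inequality

$$1-|\varphi_S(2\theta)|^2\le4\big(1-|\varphi_S(\theta)|^2\big)$$

shows that the condition $|\varphi_S|\ge\tau$ is preserved. By (4.3), the replacement doubles both numbers $\langle b_l\theta\rangle$, so it also preserves independence. One of these numbers is nonzero, and thus (4.3) allows only finitely many replacements. We may therefore assume $\tau^2\le|\varphi_S(\theta)|^2\le\frac78$.

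Since $\prod_{j\in\mathcal J}|\varphi_{V_j}|\le|\varphi_S|$, some $j\in\mathcal J$ satisfies $1-|\varphi_{V_j}(\theta)|^2\ge1/(8M)$. Also $|\varphi_{W_j}(\theta)|\ge\tau$. The variable $G$ of Proposition 3.2 has variance at most $\varepsilon/(2\tau^2)$, so $\mathbf E\,\mathrm e(G)\ge\frac12$ for small $\varepsilon$.

Integrate the function $(x,y)\mapsto\mathrm e(y-\theta x)$ against the law of $(V_j,\ \theta S+G\bmod1)$ and against the product of its marginals. The two integrals differ in absolute value by

$$|\varphi_{W_j}(\theta)|\;\mathbf E\,\mathrm e(G)\;\big(1-|\varphi_{V_j}(\theta)|^2\big)\ge\frac\tau{16M}.$$

Pinsker's inequality gives $I(V_j;\theta S+G\bmod1)\ge c\tau^2$. Proposition 3.2 now gives $c\tau^2\le\gamma+6r\varepsilon^{1/3}$, which is false when $\varepsilon$ and $\gamma$ are small. The claim follows.

Thus $\langle b\theta\rangle=\kappa b$ for all $b\in P$, with $\kappa$ depending on $\theta$. Let $a$ be the greatest common divisor of $P$, which does not depend on $\theta$. Since $a$ is an integer combination of elements of $P$, we have $a\theta\equiv\kappa a\pmod1$. Since $\max P\ge a(|P|-1)/2$, we also have $|\kappa a|\le1/(|P|-1)$.

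Hence $|1-\mathrm e(ka\theta)|\le2\tau$ for $k\le\tau(|P|-1)/\pi$. When $|\varphi_S(\theta)|<\tau$, the required inequality is immediate. $\blacksquare$

**Proof of Proposition 4.1.** Put $\varepsilon=\alpha^2/16$. Let $\nu$ be uniform on $P(\varepsilon)$, and let $\widetilde S$ have law $p_S*\nu*\nu$. Then $d_{\rm TV}(S,\widetilde S)\le2\varepsilon$. By Lemma 2.2 there is a set $B$ with $|B|\le C(\varepsilon)\sigma$ and $\mathbf P(\widetilde S\notin B)\le3\varepsilon$.

By Lemma 4.1, for small $\varepsilon_0$ we can fix $\tau=\tau(M,K,\alpha)$ so that $2\tau|B|\le\varepsilon|P(\varepsilon)|$. Decrease $\varepsilon_0$ so that Lemma 4.2 applies. For $k\le c(\tau)\sigma$, Fourier inversion and Parseval's identity give

$$\|p_{\widetilde S}-p_{\widetilde S+ka}\|_\infty\le2\tau\int_0^1|\widehat\nu(\theta)|^2\,d\theta=\frac{2\tau}{|P(\varepsilon)|}.$$

Summing the positive part of this difference over $B$ and over its complement gives $d_{\rm TV}(\widetilde S,\widetilde S+ka)\le4\varepsilon$. Hence $d_{\rm TV}(S,S+ka)\le8\varepsilon$, and $\delta_{ka}(S)^2\le16\varepsilon=\alpha^2$. $\blacksquare$

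## 5 The unbalanced case

When $\beta$ is small, (3.2) requires squared shift distances that are small even in comparison with $\beta$. Lemma 2.3 provides such a bound after further copies of the small summands have been added to $S$. The assumption $D\ge0$ will let us remove these copies again.

### 5.1 Smoothing by embedded uniform variables

**Proposition 5.1.** *There are $\beta_0,c,K_1>0$, depending only on $M$, with the following property. If the weights are dominated, $\beta\le\beta_0$ and $\beta N(S)\ge K_1$, then (3.2) holds for some integers $a\ge1$ and $\ell\ge c\sqrt{\beta N(S)}$.*

**Proof.** *Finding the progression.* Let $T$ be the sum of independent copies of the $V_j$ with $j>r$. Let $T_q$ be the sum of $q$ copies of $T$. An index in $A_r$ is missing from at least $r$ other sets, hence from some $A_j$ with $j>r$. So $T$ contains a copy of $W_r$. By (3.1) and (2.1),

$$N(T)\ge\beta N(S)/r,\qquad\Delta(S;T_q)\le qM\beta .\tag{5.1}$$

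Put $m=\lfloor\log_2(1/\beta)\rfloor$ and

$$x_i=H(T_{2^{i+1}})-H(T_{2^i})-\tfrac12\log2 .$$

We have $H(T_{2^m})\le H(S+T_{2^m})\le H(S)+M$. With (5.1) this gives

$$\sum_{0\le i<m}x_i\le M+\tfrac12\log(2r).\tag{5.2}$$

Consider the system consisting of two copies of $T_{2^i}$ and the two singletons, with weights $\frac12,\frac12$. Its deficit is $-2x_i$, and its weights are dominated if $x_i\le0$. Corollary 4.1 therefore gives $x_i\ge-C_0/N(T_{2^i})$, with an absolute constant $C_0$.

Take $K_1\ge10rC_0$. Induction gives $x_i\ge-\frac1{10}$ and $N(T_{2^i})\ge(3/2)^iN(T)$. So the negative parts of the $x_i$ have sum at most $1$.

Let $\varepsilon_0$ be the constant of Proposition 4.1 for two sets, $K=2$ and $\alpha=\frac1{40}$. By (5.2), there is $i_0=i_0(M)$ such that $x_i\le\varepsilon_0/2$ for some $i<i_0$, provided that $\beta_0$ is small enough to ensure $m\ge i_0$.

Put $T^*=T_{2^{i+1}}$ for this $i$, and take $K_1$ large. Proposition 4.1 and (5.1) give an integer $a\ge1$ and an even integer $\ell_0\ge c\sqrt{\beta N(S)}$ such that

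$$d_{\rm TV}(T^*,T^*+ka)\le\tfrac1{40}\quad(1\le k\le\ell_0),\qquad\Delta(S;T^*)\le C\beta .$$

*Adding copies.* Let $\zeta_0$ be the sum of $2L$ copies of $T^*$, and put $q_L=(37/40)^L$. The constants below do not depend on $L$. By Lemma 2.3,

$$\delta_{ka}(S+\zeta_0)^2\le C\beta\,(q_L+k/\ell_0),\qquad1\le k\le\ell_0 .\tag{5.3}$$

Fix such a $k$. Let $B$ be uniform on $\{0,ka\}$, and put $\zeta=\zeta_0+B$. Lemma 2.1 and (2.1) give $\Delta(S;\zeta)\le CL\beta$.

Enlarge the system by the summand $\zeta$, adding it to the $d$ sums $W_j$ with $j>r$. With the same weights, the new deficit is

$$D-2\beta\,\Delta(S;\zeta)+2\sum_{j>r}\lambda_j\big(\Delta_j-\Delta(W_j+\zeta;V_j)\big).$$

By Proposition 3.1 with $b=a$, and by (5.3), this is at most $C\beta(q_L+1/\ell_0)$. Since $D\ge0$ and $\lambda_j\ge1/M$ for $j>r$, we obtain

$$0\le\Delta_j-\Delta(W_j+\zeta;V_j)\le C\beta\,(L\beta+q_L+1/\ell_0),\qquad j>r .\tag{5.4}$$

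*Removing the copies.* The variable $\zeta_0$ is a sum of at most $CL$ terms, each a copy of some $V_j$ with $j>r$. Add these terms to $S$ one at a time. Let $S^-$ be the current sum, and let the next term $V$ be a copy of $V_j$. Then

$$\Delta(S^-;B)-\Delta(S^-+V;B)=\Delta(S^-;V)-\Delta(S^-+B;V)\le\Delta_j-\Delta(W_j+\zeta;V_j).$$

The inequality is two applications of (2.1). First, $S^-$ contains $W_j$. Second, $W_j+\zeta$ has the law of $S^-+B$ plus the terms of $\zeta_0$ that come after $V$, because $W_j+V$ has the law of $S$.

Sum over all the terms, and use Lemma 2.1(iii), (5.3) and (5.4):

$$\delta_{ka}(S)^2\le4\Delta(S;B)\le C\beta\Big(\frac k{\ell_0}+Lq_L+L^2\beta+\frac L{\ell_0}\Big).$$

Choose $L$ so that $CLq_L\le\varepsilon_1/4$. Then choose $\beta_0$ so small and $K_1$ so large that $CL^2\beta$ and $CL/\ell_0$ are each at most $\varepsilon_1/4$. Condition (3.2) now holds with $\ell=\lfloor\varepsilon_1\ell_0/(4C)\rfloor\ge1$. $\blacksquare$

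### 5.2 Proof of the main results

**Proof of Theorem 1.1.** Since $N(S_A)\le N(S)$, we may assume $d<M$.

*Reduction to the integers.* Condition each $X_i$ on finite sets increasing to its support. The mass function of each $S_A$ converges pointwise, and it is eventually bounded by twice its limit. By dominated convergence its entropy converges as well. So we may assume that the supports are finite.

The supports then generate a group isomorphic to some $\mathbb Z^m$. There is a homomorphism from $\mathbb Z^m$ to $\mathbb Z$ that is injective on the finite union of the supports of all the $S_A$. It preserves all the entropies involved. Thus we may assume that the variables are integer valued.

*Choice of weights.* We may also assume $\sum_jN(W_j)>dN(S)$. Put

$$\kappa=\frac{dN(S)}{\sum_jN(W_j)}\in\Big[\frac1M,1\Big),\qquad\lambda_j=\kappa\,\frac{N(W_j)}{N(S)} .$$

These are dominated weights, and $D=d\log(1/\kappa)$. The inequality $x-1\le x\log x$ gives

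$$\sum_jN(W_j)-dN(S)=dN(S)\Big(\frac1\kappa-1\Big)\le MD\,N(S).\tag{5.5}$$

Let $\beta_0$ and $K_1$ be as in Proposition 5.1. There are three cases.

1. If $\beta N(S)<K_1$, then
$$\sum_jN(W_j)\le dN(S)+\sum_{j\le r}N(W_j)=dN(S)+\frac{\beta N(S)}\kappa\le dN(S)+MK_1 .$$

2. If $\beta\ge\beta_0$, then Corollary 4.1 gives $D\le C/N(S)$.

3. In the remaining case, Propositions 5.1 and 3.3 give $D\le C\beta/\ell^2\le C/N(S)$.

In the last two cases (5.5) completes the proof. $\blacksquare$

**Proof of Corollary 1.1.** The admissible vectors $(w_A)$ form a polytope that depends only on $n$, and the inequality is affine in $(w_A)$. It is enough to check it at the finitely many vertices, which are rational. If $d$ is a common denominator of the coordinates of a vertex, apply Theorem 1.1 to the family in which each set $A$ is repeated $dw_A$ times. $\blacksquare$

## Summary

The Madiman–Barron inequality holds for arbitrary independent discrete variables in a torsion-free abelian group, up to an additive constant that depends only on the number of sums compared.

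- Chapter 3 bounds the error in the inequality by the smoothness of the total sum along an arithmetic progression.
- Chapter 4 shows that a balanced system close to equality is smooth along a progression of length comparable to $e^{H(S)}$.
- Chapter 5 obtains the finer smoothness needed for unbalanced systems by embedding uniform variables in the small summands.

Whether $C_M$ can be taken linear in $M$ remains open.

## Bibliography

[1] Artstein, S., Ball, K., Barthe, F. and Naor, A., Solution of Shannon's problem on the monotonicity of entropy, *J. Amer. Math. Soc.* **17** (2004), 975–982.

[2] Croot, E. and Sisask, O., A probabilistic technique for finding almost-periods of convolutions, *Geom. Funct. Anal.* **20** (2010), 1367–1396.

[3] Fradelizi, M., Gavalakis, L. and Rapaport, M., On the monotonicity of discrete entropy for log-concave random vectors on $\mathbb Z^d$, arXiv:2401.15462, 2024.

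[4] Gavalakis, L., Approximate discrete entropy monotonicity for log-concave sums, *Combin. Probab. Comput.* **33** (2024), 196–209.

[5] Gavalakis, L., Goh, M. K. and Kontoyiannis, I., Entropy lower bounds and sum-product phenomena, arXiv:2604.20233, 2026.

[6] Gyarmati, K., Matolcsi, M. and Ruzsa, I. Z., A superadditivity and submultiplicativity property for cardinalities of sumsets, *Combinatorica* **30** (2010), 163–174.

[7] Haghighatshoar, S., Abbe, E. and Telatar, E., A new entropy power inequality for integer-valued random variables, *IEEE Trans. Inform. Theory* **60** (2014), 3787–3796.

[8] Harremoës, P. and Vignat, C., An entropy power inequality for the binomial family, *J. Inequal. Pure Appl. Math.* **4** (2003), Article 93.

[9] Johnson, O. and Yu, Y., Monotonicity, thinning and discrete versions of the entropy power inequality, *IEEE Trans. Inform. Theory* **56** (2010), 5387–5395.

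[10] Kaimanovich, V. A. and Vershik, A. M., Random walks on discrete groups: boundary and entropy, *Ann. Probab.* **11** (1983), 457–490.

[11] Liu, Z., Shannon's problem on the monotonicity of entropy and a conjecture of Tao, arXiv:2609.00399, 2026.

[12] Madiman, M. and Barron, A., Generalized entropy power inequalities and monotonicity properties of information, *IEEE Trans. Inform. Theory* **53** (2007), 2317–2329.

[13] Madiman, M. and Ghassemi, F., Combinatorial entropy power inequalities, *IEEE Trans. Inform. Theory* **65** (2019), 1375–1386.

[14] Madiman, M., Wang, L. and Woo, J. O., Entropy inequalities for sums in prime cyclic groups, *SIAM J. Discrete Math.* **35** (2021), 1628–1649.

[15] Pósfai, A., *Approximation Theorems Related to the Coupon Collector's Problem*, Ph.D. thesis, University of Szeged, 2010.

[16] Stam, A. J., Some inequalities satisfied by the quantities of information of Fisher and Shannon, *Information and Control* **2** (1959), 101–112.

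[17] Tao, T., Sumset and inverse sumset theory for Shannon entropy, *Combin. Probab. Comput.* **19** (2010), 603–639.

[18] Wang, H., Sharp high-entropy bounds for sums of independent discrete random variables, arXiv:2609.21459, 2026.
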